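# Spacetimes whose Weyl operator has irreducible isotropy

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study spacetimes of dimension $d\ge6$ whose Weyl tensor is purely electric and has a connected isotropy group acting irreducibly on a spacelike hyperplane. No field equations and no model for the Weyl tensor are assumed. Apart from one algebraically exceptional case, such a spacetime is locally conformal either to the product of a time line with an Einstein manifold, or to a Lorentzian Sasakian manifold over a Kähler–Einstein base. When the isotropy is transitive on null directions, we obtain a complete list of metrics with no further hypothesis. In particular, the published classification for $U(k)$ isotropy is incorrect: its two metrics are the endpoints of two one-parameter families. Five dimensions, where further solutions occur, are treated separately.

## 1 Introduction

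The Weyl tensor of a higher dimensional spacetime can be classified by null alignment [2]. Coley and Hervik [1] refined this scheme by treating the tensor as an operator on bivectors, and applied it to Weyl tensors with large isotropy groups. The five-dimensional refinement was developed in [3], the electric–magnetic splitting in [4], and the largest isotropy algebras were found in [5]. These results are mostly algebraic. It is natural to ask what a symmetry of the Weyl tensor, imposed at each point, implies for the metric.

In Riemannian signature there are theorems of Weyl–Schouten type. Following Blažić and Gilkey [6], Nikolayevsky showed that in dimension greater than four the Weyl tensor of a rank-one symmetric space determines the local conformal class [7, 8]. In dimension greater than five he proved the same for symmetric spaces without a factor of constant curvature [9]. A time line is exactly such an excluded factor. In Lorentzian signature, isotropy conditions of null Osserman type have been studied for the full curvature tensor [10, 11].

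The closest Lorentzian statement is Theorem 7.5 of [1], which is also quoted in [4]. It asserts that a spacetime of dimension $2k+1\ge5$ with non-zero $U(k)$-invariant Weyl tensor is locally conformal to $\mathbb R\times\mathbb{CP}^k$ or $\mathbb R\times\mathbb{CH}^k$. The algebraic part of its proof is correct. The last step infers conformal equivalence from proportionality of Weyl tensors, and we shall see that this fails for every $k\ge2$.

In this paper we replace $U(k)$ by an arbitrary connected irreducible group and integrate the Bianchi identities. The results are as follows.

- For $d\ge6$, a purely electric Weyl tensor with irreducible isotropy forces a timelike conformal Killing vector, and the metric has one of two normal forms (Theorem 7.1). One class of Weyl tensors is excluded. It does not occur if $d$ is even, if the group is simple, or if the group is transitive on null directions.
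- For $d\ge6$ and transitive isotropy we list all the metrics (Theorem 7.2). This includes the correct $U(k)$ classification (Corollary 7.3).
- For $d=5$ and $U(2)$ isotropy the conformal Killing vector still exists, and we give necessary and sufficient conditions on the quotient (Theorem 6.1).

The main step is a positivity argument which controls the shear of the preferred observer. It is inspired by the theory of minimal vectors [12], which was applied to boosts in [4]; here it is applied to $GL(d-1)$. Our treatment of the acceleration adapts the Schur-type lemma for super-Einstein manifolds [13]. Sections 2–4 contain the algebra and the Bianchi identities, and Section 5 gives examples. The theorems are proved in Sections 6 and 7. Standard curvature formulae are collected in the appendix.

## 2 The bivector operator

Spacetimes are smooth and connected, of signature $(-+\dots+)$ and dimension $d=n+1$ with $n\ge4$. We identify bivectors with skew endomorphisms by
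$$(X\wedge Y)Z=g(Y,Z)X-g(X,Z)Y,\qquad \langle \xi,Z\wedge Y\rangle=g(\xi Y,Z).$$
An endomorphism $A$ induces the bivector operator
$$\hat A(X\wedge Y)=AX\wedge Y+X\wedge AY .$$
The Riemann operator is $\mathsf R(X\wedge Y)=[\nabla_X,\nabla_Y]-\nabla_{[X,Y]}$. It decomposes as $\mathsf R=\mathsf C+\hat P$, where $\mathsf C$ is the Weyl operator and $P$ is the Schouten tensor.

Now let $V$ be a Euclidean space with orthonormal basis $e_1,\dots,e_n$. Operators on $V$ and on $\Lambda^2V$ carry the inner product $\langle F,G\rangle=\operatorname{tr}(FG^t)$. The Ricci contraction of an operator $F$ on $\Lambda^2V$ is $\rho(F)x=\sum_jF(x\wedge e_j)e_j$. Direct expansion gives
$$\hat A\xi=A\xi+\xi A^t,\qquad \hat A^t=\widehat{A^t},\qquad[\hat A,\hat B]=\widehat{[A,B]},\tag{1}$$
$$\operatorname{tr}(F\hat A)=\operatorname{tr}(\rho(F)A),\qquad \rho(\hat A)=(n-2)A+(\operatorname{tr}A)1.\tag{2}$$
For trace-free $A$ and $B$ it also gives
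$$\rho(\hat A\hat B)=(n-3)AB-BA+\operatorname{tr}(AB)1.\tag{3}$$

By (2), the map $A\mapsto\hat A$ is injective. We denote its image by $\mathcal D$. A *Weyl operator on $V$* is an algebraic curvature operator with $\rho=0$. By (2), it is orthogonal to $\mathcal D$.

Suppose that $F$ and $A$ are symmetric and $B$ is skew. Transposition gives $\operatorname{tr}(F\hat A\hat B)=-\operatorname{tr}(F\hat B\hat A)=\frac12\operatorname{tr}(\rho(F)[A,B])$. Hence
$$\operatorname{tr}(F\hat A\hat B)=\operatorname{tr}(F\hat B\hat A)=0\quad\text{if }\rho(F)\text{ is a multiple of }1.\tag{4}$$

For skew $\omega$ we shall use the algebraic curvature operator
$$\mathsf R_\omega(x\wedge y)=\omega x\wedge\omega y-2g(\omega x,y)\,\omega,\qquad\rho(\mathsf R_\omega)=-3\omega^2,$$
and its Weyl part $\mathsf W_\omega$. A complex space form with complex structure $J$ and holomorphic sectional curvature $c$ has curvature $\frac c4(\mathrm{Id}+\mathsf R_J)$. The operator $\mathsf W_J=\mathsf R_J-\frac3{n-1}\mathrm{Id}$ is non-zero and $U(n/2)$-invariant.

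## 3 The Weyl operator

### 3.1 Irreducible isotropy

Let $u$ be a unit timelike vector and $V=u^\perp$. The Weyl tensor is *purely electric* with respect to $u$ if its magnetic components $C_{uijk}$ vanish [4]. Let $H$ be the identity component of the group of rotations of $V$ preserving $\mathsf C$, and let $\mathfrak h$ be its Lie algebra.

We call $\mathsf C$ **irreducible** at a point if it is non-zero and, for some $u$, it is purely electric and $H$ acts irreducibly on $V$. The electric condition is automatic if $-1\in H$.

For irreducible $\mathsf C$, every $H$-invariant symmetric endomorphism of $V$ is scalar. The trace-free tensor $C_{uiuj}$ therefore vanishes. Thus $\mathsf C$ is *purely spatial*: it annihilates $u\wedge V$ and is a Weyl operator on $V$. For the same reason,
$$\rho(\mathsf C^2)=\tfrac2n|\mathsf C|^2\,1,\qquad |\mathsf C|^2=\operatorname{tr}\mathsf C^2>0.\tag{5}$$
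Consequently $u$ spans the kernel of $C_{acde}C_b{}^{cde}$, so it is unique up to sign and locally smooth.

Under $g\mapsto\phi g$ we have $\mathsf C\mapsto\phi^{-1}\mathsf C$. The **canonical metric**
$$g_*=|\mathsf C|\,g$$
therefore depends only on the conformal class, and its Weyl operator has norm one.

### 3.2 An algebraic lemma

Let $\mathcal E_+$ be the space of trace-free symmetric $A$ such that $\mathsf C\hat A=\hat B$ for some symmetric $B$. Define $\mathcal E_-$ in the same way, with $A$ and $B$ skew. The shear and the twist of $u$ will turn out to lie in these spaces.

In both cases transposition gives $\hat A\mathsf C=\hat B$, and $B$ is trace-free by (2). Both spaces are $H$-invariant, and $A\mapsto B$ is linear and equivariant. In particular, $\mathcal E_-$ is an ideal of $\mathfrak h$.

**Lemma 3.1.** *Let $\mathsf C$ be irreducible and $n\ge5$, and let $\mathcal E$ be $\mathcal E_+$ or $\mathcal E_-$. There is a real $\lambda$ such that $(\mathsf C-\lambda)\hat A=0$ for all $A\in\mathcal E$. Moreover, $A^2$ is scalar for all $A\in\mathcal E$.*

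*Proof.* We may assume $\mathcal E\neq0$. Take $A,A'\in\mathcal E$, with corresponding $B,B'$. Then
$$\hat B\hat A'=\hat A\mathsf C\hat A'=\hat A\hat B'.$$
Put $X=BA'-AB'$, so that $X^t=A'B-B'A$. By (3),
$$(n-3)X-X^t+(\operatorname{tr}X)1=0 .$$
The trace, symmetric part and skew part of this equation give $X=0$, since $n\ne2,4$. Thus $BA'=AB'$, and in particular $B$ commutes with $A$.

Let $A_\alpha$ be an orthonormal basis of $\mathcal E$. The sums $\sum A_\alpha^2$ and $\sum B_\alpha A_\alpha$ are symmetric and $H$-invariant, hence scalar, and the first is non-zero. Multiplying $BA_\alpha=AB_\alpha$ on the right by $A_\alpha$ and summing gives $B=\lambda A$, with $\lambda$ independent of $A$.

Put $\mathsf K=\mathsf C-\lambda$. This is a non-zero $H$-invariant algebraic curvature operator, and $\hat A\mathsf K=\mathsf K\hat A=0$. By (1), $A$ anticommutes with every $\mathsf K(\xi)$ in the symmetric case, and commutes with every $\mathsf K(\xi)$ in the skew case. So $A^2$ commutes with them in both cases. It remains to prove the following.

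$(*)$ *A symmetric $L$ commuting with every $\mathsf K(\xi)$ is scalar.*

Write $K(x,y,z,v)=\langle\mathsf K(x\wedge y),z\wedge v\rangle$, and take the arguments to be eigenvectors of $L$. This expression vanishes if $z,v$ lie in different eigenspaces. By pair symmetry it also vanishes if $x,y$ do. By the first Bianchi identity it then vanishes unless all four lie in the same eigenspace. Hence $L$ can be moved from any slot of $K$ to any other.

If $L'$ is a second such endomorphism, then
$$K(LL'x,y,z,v)=K(x,Ly,L'z,v)=K(L'Lx,y,z,v).$$
The space $\{x:K(x,\cdot,\cdot,\cdot)=0\}$ is a proper $H$-invariant subspace, so it is zero. Therefore $[L,L']=0$.

For $\xi\in\mathfrak h$ we may take $L'=[L,\xi]$, which gives $[L,[L,\xi]]=0$. Since $\operatorname{ad}L$ is diagonalisable, $[L,\xi]=0$. Thus $L$ is $H$-invariant, and hence scalar. ∎

### 3.3 The exceptional case

For $n\ge5$, we call an irreducible $\mathsf C$ **exceptional** if $\mathcal E_+\neq0$. By Lemma 3.1, this means that $(\mathsf C-\lambda)\hat A=0$ for some $\lambda$ and some trace-free symmetric $A\ne0$.

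**Corollary 3.2.** *If $\mathsf C$ is exceptional, then $n$ is even, $\mathfrak h$ has a proper ideal isomorphic to $\mathfrak{so}(2)$ or $\mathfrak{su}(2)$, and $H$ is not transitive on the unit sphere of $V$.*

*Proof.* Polarising the statement that $A^2$ is scalar shows that $\mathcal E_+$ has an orthogonal basis of anticommuting involutions $\tau_1,\dots,\tau_r$. They are trace-free, so $n$ is even and $n\ge6$.

If $r=1$, the connected group $H$ fixes $\tau_1$, which is impossible. If $r\ge4$, then $\tau_1\tau_2\tau_3\tau_4$ is symmetric, commutes with every $\mathsf K(\xi)$ and anticommutes with $\tau_1$. This contradicts $(*)$. Hence $r=2$ or $3$.

The commutators $[\tau_\alpha,\tau_\beta]$ preserve $\mathsf K$, so they span an ideal $\mathfrak{so}(2)$ or $\mathfrak{su}(2)$ of $\mathfrak h$. Under this ideal each vector generates a subspace of dimension at most four. The ideal is therefore proper.

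Finally, the quartic $f(x)=\sum_\alpha g(\tau_\alpha x,x)^2$ is $H$-invariant. Take a unit vector $x_+$ with $\tau_1x_+=x_+$, so that $f(x_+)=1$. Since $n/2\ge3$, there is a unit vector $x_-$ with $\tau_1x_-=-x_-$ which is orthogonal to $\tau_\alpha x_+$ for all $\alpha\ge2$. Then $f(x_++x_-)=0$, so $H$ is not transitive. ∎

Exceptional tensors do exist. On $\mathbb R^2\otimes\mathbb R^m$ with $m\ge3$, let $\epsilon$ be the area form and let $\Phi$ be the polarisation of $|v|^4$. The Weyl part of $\epsilon\otimes\epsilon\otimes\Phi$ is exceptional, with $A=\operatorname{diag}(1,-1)\otimes1$.

## 4 The Bianchi identities

Let $\mathsf C$ be purely spatial with respect to a unit timelike vector field $u$. The letters $x,y,z$ denote vectors in $V=u^\perp$. Write
$$a=\nabla_uu,\qquad Tx=\nabla_xu,\qquad T=\tfrac1n(\operatorname{tr}T)1+\sigma+\omega,$$
where $\sigma$ is the shear and $\omega$ is the twist. Let $D$ be the metric connection defined by $\nabla_X=D_X+u\wedge\nabla_Xu$. It satisfies $Du=0$. A dot denotes $D_u$.

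**Proposition 4.1.** *Suppose that $\mathsf C$ is purely spatial and satisfies (5), with $|\mathsf C|=1$. Then:*

1. $\operatorname{tr}T=0$;
2. $\sigma\in\mathcal E_+$;
3. $(n-4)a=0$;
4. *if $\sigma=0$, then $\dot{\mathsf C}=\frac12[\hat\omega,\mathsf C]$.*

*Proof.* **The equations.** Let $Y(X,X')=(\nabla_XP)X'-(\nabla_{X'}P)X$ be the Cotton tensor, which is trace-free. The second Bianchi identity reads
$$\sum_{\rm cyc}(\nabla_{X_1}\mathsf C)(X_2\wedge X_3)=\sum_{\rm cyc}X_1\wedge Y(X_2,X_3).\tag{6}$$
Since $\mathsf C$ is purely spatial,
$$(\nabla_X\mathsf C)(y\wedge z)=(D_X\mathsf C)(y\wedge z)-u\wedge\mathsf C(y\wedge z)\nabla_Xu,$$
$$(\nabla_X\mathsf C)(u\wedge z)=-\mathsf C(\nabla_Xu\wedge z).$$

Write $Y(u,y)=Zy+\zeta(y)u$ with $Zy\in V$, and let $Y_V$ be the $V$-component of $Y$. Evaluate (6) on $(u,y,z)$. Its components in $\Lambda^2V$ and in $u\wedge V$ are
$$\dot{\mathsf C}+\mathsf C\hat T=-\hat Z,\tag{7}$$
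$$Y_V(y,z)=-\mathsf C(y\wedge z)a-\zeta(z)y+\zeta(y)z .$$
The trace condition $\zeta(z)+\sum_i g(Y_V(e_i,z),e_i)=0$ now gives $(n-2)\zeta=0$. The $\Lambda^2V$-component of (6) on $(x,y,z)$ therefore becomes
$$\sum_{\rm cyc}(D_x\mathsf C)(y\wedge z)=-\sum_{\rm cyc}x\wedge\mathsf C(y\wedge z)a.\tag{8}$$

**Expansion.** Take the inner product of (7) with $\mathsf C$. We have $\langle\dot{\mathsf C},\mathsf C\rangle=0$ and $\mathsf C\perp\mathcal D$. By (2) and (5), what remains is $\frac2n\operatorname{tr}T=0$.

**Shear.** Let $\pi$ be the orthogonal projection onto $\mathcal D^\perp$. Since $\dot{\mathsf C}$ is a Weyl operator, (7) gives
$$\dot{\mathsf C}=-\pi(\mathsf C\hat\sigma)-\pi(\mathsf C\hat\omega).\tag{9}$$
We claim that
$$\langle\dot{\mathsf C},\pi(\mathsf C\hat\sigma)\rangle=0,\qquad\langle\pi(\mathsf C\hat\omega),\pi(\mathsf C\hat\sigma)\rangle=0.\tag{10}$$

For the first relation, differentiate (5) to get $\rho(\dot{\mathsf C}\mathsf C+\mathsf C\dot{\mathsf C})=0$. By (2),
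$$0=\operatorname{tr}\big((\dot{\mathsf C}\mathsf C+\mathsf C\dot{\mathsf C})\hat\sigma\big)=2\langle\dot{\mathsf C},\mathsf C\hat\sigma\rangle=2\langle\dot{\mathsf C},\pi(\mathsf C\hat\sigma)\rangle .$$

For the second, (4) with $F=\mathsf C^2$ gives $\langle\mathsf C\hat\omega,\mathsf C\hat\sigma\rangle=0$. Also, (4) with $F=\mathsf C$ shows that the $\mathcal D$-component of $\mathsf C\hat\sigma$ is symmetric, while that of $\mathsf C\hat\omega$ is skew. These two components are orthogonal, and so the remaining components are orthogonal too.

Taking the inner product of (9) with $\pi(\mathsf C\hat\sigma)$ now gives $|\pi(\mathsf C\hat\sigma)|^2=0$. Thus $\mathsf C\hat\sigma$ equals its $\mathcal D$-component, which is symmetric. This proves statement 2.

**Acceleration.** Put $C_{ijkl}=\langle\mathsf C(e_i\wedge e_j),e_k\wedge e_l\rangle$ and $b_{ijk}=C_{ijkp}a_p$, with summation over repeated indices. Equations (5) and (8) become $C_{ijkl}C_{mjkl}=\frac4n\delta_{im}$ and
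$$\sum_{{\rm cyc}(m,i,j)}D_mC_{ijkl}=-\sum_{{\rm cyc}(m,i,j)}(\delta_{mk}b_{ijl}-\delta_{ml}b_{ijk}).\tag{11}$$
Contracting $m$ with $k$ gives
$$D_mC_{ijml}=-(n-3)\,b_{ijl}.\tag{12}$$

Now contract (11) with $C_{ijkl}$ instead. The right side becomes $2C_{ijkm}b_{ijk}=\frac8na_m$. On the left, the first term vanishes because $|\mathsf C|$ is constant. Since $C_{ijkl}C_{jmkl}$ is $D$-parallel, (12) shows that the other two terms give
$$2C_{ijkl}D_iC_{jmkl}=-2(D_iC_{ijkl})C_{jmkl}=\tfrac8n(n-3)a_m .$$
Hence $(n-4)a=0$.

**The shear-free case.** If $\sigma=0$, the symmetric part of (7) says that $\dot{\mathsf C}-\frac12[\hat\omega,\mathsf C]\in\mathcal D$. This expression is also a Weyl operator, so it vanishes. ∎

## 5 Examples

**Products and Sasakian metrics.** Let $(N,h)$ be a Riemannian Einstein manifold of dimension $n$ with Weyl operator $\mathsf W$. Consider
$$g=-(dt+\alpha)^2+h\tag{13}$$
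in the following two cases:

- **(A)** $\alpha=0$. Here we put $w=0$.
- **(B)** $(N,h,J)$ is Kähler and $d\alpha=2w\,h(\cdot,J\cdot)$ for a constant $w>0$.

In case (B), $g$ is a constant multiple of a Lorentzian Sasakian metric. By Lemma A.1, the Weyl operator is purely spatial in both cases, and
$$\mathsf C=\mathsf W+w^2\mathsf W_J.\tag{14}$$
For Riemannian Sasaki–Einstein metrics this degeneracy of the Weyl tensor is well known; see [14].

Whenever it is non-zero, (14) is irreducible if $N$ is a strongly isotropy irreducible space in case (A), or an irreducible Hermitian symmetric space in case (B).

**Metrics with $U(k)$ isotropy.** Let $n=2k$, $\varepsilon=\pm1$ and $w\ge0$. Take $N$ to be the complex space form with
$$c=4(\varepsilon-w^2),$$
and denote the resulting metric (13) by $g_{\varepsilon,w}$. By (14), its Weyl operator is $\varepsilon\mathsf W_J$, *independently of $w$*. The two metrics of [1, Theorem 7.5] are $g_{\pm1,0}$.

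The kernel of the Weyl tensor is conformally invariant, and its orthogonal distribution is integrable only when $w=0$. Hence every $g_{\varepsilon,w}$ with $w>0$ is a counterexample to that theorem. The simplest is
$$g_{1,1}=-\Big(dt+\sum_{i=1}^k(x_i\,dy_i-y_i\,dx_i)\Big)^2+\sum_{i=1}^k(dx_i^2+dy_i^2).$$
For $k=2$ this is the Gödel-type solution of [15].

**A shearing example.** Let $\gamma_1,\gamma_2$ be the unit metrics on two spheres $S^p$, $p\ge3$, and let
$$g=-dt^2+r(t)^2\gamma_1+s(t)^2\gamma_2.$$
The Weyl tensor is purely electric. The condition $C_{uiuj}=0$ is one second order equation, which can be solved with $\dot r/r\ne\dot s/s$.

The operator $\mathsf C$ is then a multiple of the unique $O(p)\times O(p)$-invariant Weyl operator on $V$. The coefficient is proportional to $r^{-2}+s^{-2}+(\dot r/r-\dot s/s)^2>0$. That operator is also invariant under interchange of the factors, so (5) holds. However, $u$ has shear. Thus (5) alone cannot replace irreducibility in Theorem 7.1 below.

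## 6 Dimension 5 ($n=4$)

Here Proposition 4.1 gives no information on the acceleration. Write $\Lambda^2V=\Lambda^+\oplus\Lambda^-$, and let a subscript $0$ denote the trace-free part. For $J\in\Lambda^+$, the operator $\mathsf W_J$ has eigenvalues $(4,-2,-2)$ on $\Lambda^+$ and vanishes on $\Lambda^-$. By $O(4)$-equivariance it follows that
$$\mathsf W_\omega=3(\omega^+\otimes\omega^+)_0+3(\omega^-\otimes\omega^-)_0,\tag{15}$$
where the two terms act on $\Lambda^+$ and $\Lambda^-$ respectively.

**Theorem 6.1.** *A five-dimensional spacetime has a nowhere vanishing $U(2)$-invariant Weyl tensor if and only if it is locally conformal to a metric $-(dt+\alpha)^2+h$ with the following properties. Define $\omega$ on the Riemannian four-manifold $(N,h)$ by $d\alpha=2h(\cdot,\omega\,\cdot)$. Then, for some vector field $q$ and a suitable orientation,*
$$\nabla^h_x\omega=x\wedge q,\qquad \mathrm{Ric}_0=5(\omega^2)_0,\qquad\mathsf W^-=-3(\omega^-\otimes\omega^-)_0,$$
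*and $\mathsf W^++3(\omega^+\otimes\omega^+)_0$ is nowhere zero and has a double eigenvalue.*

*Proof.* Since $-1\in U(2)$, a non-zero $U(2)$-invariant Weyl tensor is irreducible. Such tensors are exactly the purely spatial ones of the form $\mathsf C=\varphi\mathsf W_J$ with $\varphi\neq0$. By Lemma A.1 and (15), the stated conditions say that $-(dt+\alpha)^2+h$ has a Weyl tensor of this form. It therefore suffices to show that some metric in the conformal class has a unit Killing vector along $u$.

Work in the canonical metric. By Proposition 4.1, $\operatorname{tr}T=0$ and $\mathsf C\hat\sigma=\hat S$, with $S$ symmetric and trace-free. The symmetric operators $\hat\sigma$ and $\hat S$ interchange $\Lambda^+$ and $\Lambda^-$. Since $\mathsf C$ vanishes on $\Lambda^-$, we get $\hat S\Lambda^+=0$, and hence $S=0$. Since $\mathsf C$ is invertible on $\Lambda^+$, we then get $\hat\sigma\Lambda^-=0$, and hence $\sigma=0$.

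The spatial metric thus descends to a local quotient $(N,h)$. Let $\mathcal L$ denote the derivative along $u$ in a frame lifted from $N$. By the appendix and statement 4 of Proposition 4.1,
$$\mathcal L\mathsf C=\dot{\mathsf C}-[\hat\omega,\mathsf C]=-\tfrac12[\hat\omega,\mathsf C].$$
By (20), $\mathsf C=\mathsf W+\mathsf W_\omega$, and $\mathcal L\mathsf W=0$. Put $\eta=[\omega^+,J]$, and write $\odot$ for the symmetrised product. Then (15) gives
$$-\tfrac12\varphi\,\eta\odot J=(\omega^+\odot\mathcal L\omega^+)_0,\qquad(\omega^-\odot\mathcal L\omega^-)_0=0.\tag{16}$$

Suppose that $\eta\ne0$, and restrict the first equation to the plane in $\Lambda^+$ orthogonal to $\omega^+$. The left side is then non-zero and trace-free, while the right side is a multiple of the identity. This is impossible, so $\eta=0$ and $\mathcal L\mathsf C=0$.

A symmetrised product of two vectors in $\mathbb R^3$ is pure trace only if one factor vanishes. By (16), at each point either $\omega^\pm=0$ or $\mathcal L\omega^\pm=0$. So $|\omega^\pm|^2$ is constant along each flow line, and it follows that $\mathcal L\omega=0$.

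By (5), equation (12) expresses $a$ in terms of $\mathsf C$ and its derivative on $N$. Hence $\mathcal La=0$. Finally, we have
$$L_uu^\flat=a^\flat,\qquad du^\flat=2g(\omega\,\cdot,\cdot)-u^\flat\wedge a^\flat .$$
It follows that $da^\flat=L_u\,du^\flat=0$. Locally $a^\flat=df$ with $u(f)=0$, and $e^fu$ is a unit Killing vector of $e^{-2f}g_*$. ∎

Taking $\alpha=0$ and $h$ the self-dual Taub–NUT metric gives the Kaluza–Klein monopole [16]. Its Weyl norm is not constant, so $u$ is accelerated in the canonical metric. It is therefore not conformal to any $g_{\varepsilon,w}$. In five dimensions, [1, Theorem 7.5] thus fails even without twist.

## 7 Weyl tensors with irreducible symmetry groups

We now turn to $d\ge6$.

**Theorem 7.1.** *Let $d\ge6$. Suppose that the Weyl tensor is irreducible at every point, and is not exceptional on a dense set. Then $u$ is a unit Killing vector of the canonical metric $g_*$, and locally*
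$$g_*=-(dt+\alpha)^2+h,$$
*where $(N,h)$ is Einstein and one of the following holds:*

- **(A)** $\alpha=0$;
- **(B)** *$(N,h,J)$ is Kähler and $d\alpha=2w\,h(\cdot,J\cdot)$ for a constant $w>0$.*

*Conversely, every metric of type (A) or (B) has the purely spatial Weyl operator (14).*

*The hypothesis concerning exceptional tensors holds automatically if $d$ is even, if $\mathfrak h$ has no proper ideal $\mathfrak{so}(2)$ or $\mathfrak{su}(2)$, or if $H$ is transitive on the unit sphere of $V$.*

*Proof.* The converse was shown in Section 5, and the last assertion is Corollary 3.2.

Work in $g_*$. Proposition 4.1 gives $\operatorname{tr}T=0$, $a=0$ and $\sigma\in\mathcal E_+$. So $\sigma$ vanishes on a dense set, and hence everywhere. Thus $\nabla u=\omega$ is skew, and $u$ is a unit Killing vector.

The flow of $u$ preserves $\mathsf C$, which means that $\dot{\mathsf C}=[\hat\omega,\mathsf C]$. Comparing this with statement 4 of Proposition 4.1 gives
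$$\dot{\mathsf C}=[\hat\omega,\mathsf C]=0 .$$
By (7), the skew operator $\mathsf C\hat\omega$ lies in $\mathcal D$. Therefore $\omega\in\mathcal E_-$, and Lemma 3.1 gives
$$\omega^2=-w^2\,1\tag{17}$$
for a function $w\ge0$ with $w^2$ smooth.

Locally $g_*$ has the form (13), and $\omega$ descends to $N$. By Lemma A.1 we have $\nabla^h_x\omega=x\wedge q$ and $\mathrm{Ric}_0=(n+1)(\omega^2)_0=0$. Thus $h$ is Einstein. Differentiating (17) gives
$$(x\wedge q)\,\omega+\omega\,(x\wedge q)=-x(w^2)\,1 .$$
The left side has rank at most $4<n$, so both sides vanish. Hence $w$ is constant.

If $w=0$, then $\alpha$ is closed and can be absorbed into $t$. This is case (A).

If $w>0$, set $x=\omega q$ and apply the left side to $q$. The result is $-2w^2|q|^2q=0$, so $q=0$. Then $J=\omega/w$ is a parallel orthogonal complex structure, which is case (B). ∎

We next consider Weyl tensors which look the same in every null direction. We use two published results.

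First, the compact connected subgroups of $SO(n)$, $n\ge5$, which are transitive on the sphere are [17, 7.13]
$$SO(n),\ \ SU(k),\ U(k)\ (k\ge3),\ \ Sp(m),\ Sp(m)U(1),\ Sp(m)Sp(1)\ (m\ge2),\ \ G_2,\ Spin(7),\ Spin(9).\tag{18}$$
Here $n=2k$, $4m$, $7$, $8$ and $16$, respectively, for the groups after $SO(n)$. Each of these groups has a transitive simple normal subgroup of rank at least two.

Second, Nikolayevsky proved that a connected Riemannian manifold of dimension $n>4$ is locally conformal to a Euclidean or rank-one symmetric space in each of the following cases:

- **(N1)** $n\ne16$, and at each point the eigenvalues of $y\mapsto\mathsf W(y\wedge x)x$ do not depend on the unit vector $x$ [7, Theorem 1].
- **(N2)** $n=16$, and at each point $\mathsf W$ is a linear combination of $\mathrm{Id}$ and the operators $\mathsf R_{J_i}$, for at most four anticommuting orthogonal complex structures $J_i$ [7, Theorem 3].
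- **(N3)** $\mathsf W$ is everywhere a positive multiple of the Weyl operator of $\mathbb{OP}^2$, or everywhere a positive multiple of that of $\mathbb{OH}^2$ [8, Theorem 2].

**Theorem 7.2.** *Let $d\ge6$, and let the Weyl tensor be nowhere zero. It is invariant at each point under a compact connected group of Lorentz transformations transitive on null directions if and only if the spacetime is locally conformal to one of the following:*

1. *$g_{\varepsilon,w}$, with $\varepsilon=\pm1$, $w\ge0$ and $d=2k+1\ge7$;*
2. *$\mathbb R\times\mathbb{HP}^m$ or $\mathbb R\times\mathbb{HH}^m$, with $d=4m+1\ge9$;*
3. *$\mathbb R\times\mathbb{OP}^2$ or $\mathbb R\times\mathbb{OH}^2$, with $d=17$.*

*Here $\mathbb R$ is timelike. No two members of the list are locally conformal.*

*Proof.* The listed metrics have the required isotropy by (14).

Conversely, a compact connected group fixes a unit timelike vector $u$. The null directions correspond to the unit vectors of $V=u^\perp$, so $H$ is one of the groups (18).

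The magnetic part of $\mathsf C$ is an invariant rank three tensor on $V$ whose totally skew part vanishes. The groups (18) which do not contain $-1$ are $SO(n)$ with $n$ odd, $SU(k)$ with $k$ odd, and $G_2$. Among these, only $SU(3)$ and $G_2$ have invariant rank three tensors, and those tensors are 3-forms. The magnetic part therefore vanishes. So $\mathsf C$ is irreducible, and Theorem 7.1 applies.

*Case (B).* We have $J\in\mathcal E_-$. By Lemma 3.1, non-zero orthogonal elements of $\mathcal E_-$ are invertible and anticommute, so they cannot commute. Thus the ideal $\mathcal E_-$ has rank one.

It follows that $\mathcal E_-$ commutes with the transitive simple normal subgroup $H_1$ of $H$. Then $H_1$ preserves both $J$ and $\mathsf C$. By (14) and the Einstein condition, it preserves the curvature of $N$.

The holomorphic sectional curvature of $N$ is therefore independent of direction. As $N$ is Einstein, it is a constant $c$. Now $\mathsf C=(c/4+w^2)\mathsf W_J\ne0$, and a constant rescaling gives $g_{\varepsilon,w}$.

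*Case (A).* Here $\mathsf W=\mathsf C$ is invariant under a transitive group. If $n\neq16$, (N1) applies. If $n=16$, then $H$ either contains $Sp(4)$ or equals $Spin(9)$.

Suppose that $H\supset Sp(4)$. By the first fundamental theorem of invariant theory, $\mathsf W$ is a combination of products of two of the forms $h$ and $h(J_i\cdot,\cdot)$, $i=1,2,3$. Project onto algebraic curvature tensors and diagonalise the resulting quadratic form in the $J_i$. This gives the form required in (N2).

Suppose that $H=Spin(9)$. Then $\Lambda^2V$ is the sum of irreducible modules of dimensions $36$ and $84$. The invariant Weyl operators therefore form a line, which is spanned by that of $\mathbb{OP}^2$.

Since $|\mathsf W|=1$, the points of $Sp(4)$ type, of $\mathbb{OP}^2$ type and of $\mathbb{OH}^2$ type form disjoint closed sets. Only one type can occur on a connected $N$, so (N2) or (N3) applies.

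In all dimensions, then, $N$ is locally conformal to a rank-one symmetric space of non-constant curvature. Both metrics have constant non-zero Weyl norm, so the conformal factor is constant. This gives $g_{\pm1,0}$ or a metric in item 2 or 3.

Finally, $g_*$ and $\pm u$ depend only on the conformal class. Hence so do the local isometry class of $(N,h)$ and the constant $w$. These data distinguish the members of the list. ∎

**Corollary 7.3.** *Let $d=2k+1\ge7$. A spacetime with nowhere vanishing Weyl tensor has $U(k)$ Weyl isotropy if and only if it is locally conformal to some $g_{\varepsilon,w}$. It is locally conformal to $\mathbb R\times\mathbb{CP}^k$ or $\mathbb R\times\mathbb{CH}^k$ if and only if, in addition, $u$ is hypersurface orthogonal.*

*Proof.* The connected Weyl isotropy groups in items 2 and 3 of Theorem 7.2 are $Sp(m)Sp(1)$ and $Spin(9)$. Neither contains $U(k)$. In item 1, the twist vanishes exactly when $w=0$. ∎

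The $\mathcal I$-non-degeneracy of these spacetimes, deduced in [1], is unaffected, since that argument uses only the algebraic form of the Weyl tensor.

## 8 Summary

We have shown that irreducible isotropy of a purely electric Weyl tensor, outside the exceptional case, reduces a spacetime of dimension $d\ge6$ to Riemannian Einstein geometry. The only possible twist is that of a Kähler form. Table 1 collects the results.

| Dimension | Weyl isotropy | Local conformal classes |
|---|---|---|
| $d\ge6$ | irreducible (purely electric, not exceptional) | $\mathbb R\times$ Einstein, or Sasakian over Kähler–Einstein |
| $d=2k+1\ge7$ | $U(k)$ | $g_{\varepsilon,w}$, with $\varepsilon=\pm1$, $w\ge0$ |
| $d=4m+1\ge9$ | $Sp(m)Sp(1)$ | $\mathbb R\times\mathbb{HP}^m$, $\mathbb R\times\mathbb{HH}^m$ |
| $d=17$ | $Spin(9)$ | $\mathbb R\times\mathbb{OP}^2$, $\mathbb R\times\mathbb{OH}^2$ |
| $d\ge6$ | any other group in (18) | none |
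| $d=5$ | $U(2)$ | the metrics of Theorem 6.1 |

*Table 1. Spacetimes with non-zero Weyl tensor. The second column refers to the full connected isotropy group.*

Several questions are not settled here. We have not decided whether an exceptional Weyl tensor can occur with a shearing $u$. For non-transitive groups, we have not treated invariant magnetic parts or listed the possible Einstein bases. In five dimensions, $SU(2)$ isotropy is not covered.

## Appendix A. Curvature of a rigid flow

Let $u$ be a unit timelike vector field with $T=\omega$. The spatial metric then descends to a local quotient $(N,h)$. For horizontal lifts of vector fields on $N$ we have
$$D_xz=\nabla^h_xz,\qquad D_uz=\omega z,$$
and the vertical part of $[x,y]$ is $2g(\omega x,y)u$. The curvature of $D$ on spatial vectors is therefore $\mathsf R^h(x\wedge y)-2g(\omega x,y)\omega$.

Now use $\nabla_x=D_x+u\wedge\omega x$ and $[u\wedge\omega x,u\wedge\omega y]=\omega x\wedge\omega y$. The $\Lambda^2V$ block of the Riemann operator is found to be
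$$\mathsf R_V=\mathsf R^h+\mathsf R_\omega.\tag{19}$$
If $\mathsf C$ is purely spatial, then $\mathsf R_V=\mathsf C+\hat P_V$, where $P_V$ is the spatial block of $P$. Taking Weyl parts gives
$$\mathsf C=\mathsf W+\mathsf W_\omega.\tag{20}$$

The following lemma is the timelike form of the Kaluza–Klein reduction of the Weyl tensor; compare [18].

**Lemma A.1.** *Let $g=-(dt+\alpha)^2+h$, where $\alpha$ and $h$ are defined on $N$, and define $\omega$ by $d\alpha=2h(\cdot,\omega\,\cdot)$. The Weyl tensor is purely spatial with respect to $u=\partial_t$ if and only if*
$$\nabla^h_x\omega=x\wedge q\ \text{ for some vector field }q,\qquad\mathrm{Ric}^h_0=(n+1)(\omega^2)_0 .$$
*It is then given by (20).*

*Proof.* The vector $u$ is a unit Killing vector with $\nabla u=\omega$. The Killing identity gives
$$\mathsf R(x\wedge u)=\nabla_x\omega=\nabla^h_x\omega+\omega^2x\wedge u .$$
For any symmetric $P$, write $Pu=pu+q$ with $q\in V$. Then
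$$\hat P(x\wedge u)=x\wedge q+(P_Vx+px)\wedge u.$$

The Weyl tensor is purely spatial exactly when there is a symmetric $P$ such that $\mathsf R-\hat P$ annihilates $u\wedge V$ and $\rho(\mathsf R_V-\hat P_V)=0$. The first condition says that $\nabla^h_x\omega=x\wedge q$ and $P_V=\omega^2-p$. By (2) and (19), the second then says that
$$\mathrm{Ric}^h-3\omega^2=(n-2)(\omega^2-p)+\operatorname{tr}(\omega^2-p)\,1 .$$
The trace of this equation determines $p$, and its trace-free part is the stated condition. ∎

## References

[1] A. Coley and S. Hervik, *Higher dimensional bivectors and classification of the Weyl operator*, arXiv:0909.1160.

[2] A. Coley, R. Milson, V. Pravda and A. Pravdová, *Classification of the Weyl tensor in higher dimensions*, Class. Quantum Grav. 21 (2004) L35.

[3] A. Coley, S. Hervik, M. Ortaggio and L. Wylleman, *Refinements of the Weyl tensor classification in five dimensions*, Class. Quantum Grav. 29 (2012) 155016.

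[4] S. Hervik, M. Ortaggio and L. Wylleman, *Minimal tensors and purely electric or magnetic spacetimes of arbitrary dimension*, arXiv:1203.3563.

[5] B. Doubrov and D. The, *Maximally degenerate Weyl tensors in Riemannian and Lorentzian signatures*, arXiv:1305.3499.

[6] N. Blažić and P. Gilkey, *Conformally Osserman manifolds and conformally complex space forms*, Int. J. Geom. Methods Mod. Phys. 1 (2004) 97.

[7] Y. Nikolayevsky, *Conformally Osserman manifolds*, arXiv:0810.5621.

[8] Y. Nikolayevsky, *Osserman manifolds and Weyl–Schouten Theorem for rank-one symmetric spaces*, arXiv:0910.1645.

[9] Y. Nikolayevsky, *Weyl–Schouten Theorem for symmetric spaces*, arXiv:1107.4260.

[10] E. García-Río, D. Kupeli and R. Vázquez-Lorenzo, *Osserman Manifolds in Semi-Riemannian Geometry*, Lecture Notes in Math. 1777, Springer, 2002.

[11] L. Brunetti, *An Osserman-type condition on g.f.f-manifolds with Lorentz metric*, arXiv:1106.6317.

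[12] R. W. Richardson and P. J. Slodowy, *Minimum vectors for real reductive algebraic groups*, J. London Math. Soc. 42 (1990) 409.

[13] A. Gray and T. J. Willmore, *Mean-value theorems for Riemannian manifolds*, Proc. Roy. Soc. Edinburgh A 92 (1982) 343.

[14] J. Alt, *The geometry of conformally Einstein metrics with degenerate Weyl tensor*, arXiv:math/0608598.

[15] J. Gauntlett, J. Gutowski, C. Hull, S. Pakis and H. Reall, *All supersymmetric solutions of minimal supergravity in five dimensions*, Class. Quantum Grav. 20 (2003) 4587.

[16] R. Sorkin, Phys. Rev. Lett. 51 (1983) 87; D. Gross and M. Perry, Nucl. Phys. B 226 (1983) 29.

[17] A. L. Besse, *Einstein Manifolds*, Springer, 1987.

[18] D. Grumiller and R. Jackiw, *Kaluza–Klein reduction of conformally flat spaces*, Int. J. Mod. Phys. D 15 (2006) 2075.
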